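# Acceleration with strongly convex constraints: a short proof without dual cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Deng showed that a convex function can be minimized under smooth strongly convex constraints in $O(1/\sqrt\varepsilon)$ proximal primal-dual steps. Their proof uses moving cuts in the dual space, online estimates of the multiplier, and an induction showing that the cuts are safe. We prove the rate without these devices, from a one-step inequality tested at a midpoint. The same inequality gives a short proof of their theorem for their own algorithm, APDPro. We also show that the cut can invalidate their printed objective bound, and that their assumption of a known subgradient lower bound is not needed for the rate.

## 1. Known results and what is new

Consider
$$f^*=\min\{f(x): G(x)\le 0\},\qquad G=(g_1,\dots,g_m),$$
where $f$ is convex with an available proximal map and each $g_i$ is smooth and strongly convex. Write $\mathcal L(x,y)=f(x)+\langle y,G(x)\rangle$.

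**Known results.** The APD method of Hamedani and Aybat [2], which extends Chambolle and Pock [3], has rate $O(1/K)$ in general and $O(1/K^2)$ when $f$ is strongly convex. The main result of Lin and Deng [1, Theorem 1 and Corollary 1] is that strongly convex *constraints* suffice for $O(1/K^2)$. It covers the objective gap, the constraint violation, and the squared distance of the last iterate to the solution. I know of no simpler proof than theirs.

Clason, Mazurenko and Valkonen [4] had earlier accelerated a related method using second-order growth at the solution. Their rate concerns the iterates and is in general local. Later work obtains linear rates from metric subregularity and restarts [5], or in the gradient-oracle model from bundle subproblems [6].

**The new proof.** In [1], a cut keeps every dual iterate away from $0$, so that every $\mathcal L(\cdot,y_k)$ is strongly convex. The convergence bound justifies the estimates, the estimates justify the cuts, and the cuts justify the next convergence bound. Two observations shorten this.

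1. After a change of dual variable, the one-step inequality contains only squared distances. The extrapolation cross terms disappear, along with both uses of Young's inequality.
2. Only the single function $\mathcal L(\cdot,y^*)$ needs to be strongly convex. We test the inequality at $(v+y^*)/2$. The $y^*$ half pays for acceleration, and the $v$ half measures the error.

**Results.**

- Theorem A gives all three $O(1/K^2)$ bounds under the assumptions of [1], with no cut, no estimation and no induction on safety. Sections 2–4 are the complete proof.
- Theorem B and its corollary recover the statements of [1] for APDPro itself, including general weights and adaptive constants.
- Those statements need some corrections, listed in Section 6. One is substantive: on an instance satisfying all the hypotheses of [1], APDPro has objective gap $\Theta(\log K/K^2)$. Theorem A restores the claimed rate in all cases.
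- Theorem C obtains the rate without the known constant $r$, whose need is listed as a limitation in [1].

**Borrowed ideas.** The iteration is APD [2]. The step rule, and the use of growth of the gap to increase the weights, go back to [3]. Halving the acceleration parameter to retain a gap estimate appears in Valkonen's testing framework [7]. The change of variable is Tseng's correction step [8], whose relation to extrapolated gradients is discussed in [9]. The proofs use only the KKT theorem and textbook inequalities for convex functions.

## 2. Setting

Let $f:\mathbb R^n\to\mathbb R$ be convex and bounded below. Let $g_i$ be differentiable and $\mu_i$-strongly convex, with $\mu=\min_i\mu_i>0$. The matrix $\nabla G$ has columns $\nabla g_i$. Unmarked norms are Euclidean or spectral. The assumptions of [1] are as follows.

- **(A1)** There is $\tilde x$ with $\gamma:=\min_i(-g_i(\tilde x))>0$. The feasible set is then nonempty and compact, so a solution $x^*$ exists.
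- **(A2)** No unconstrained minimizer of $f$ is feasible, that is, $f^*>\inf f$.
- **(A3)** A number $r$ with $0<r\le\operatorname{dist}(0,\partial f(x^*))$ is known.
- **(A4)** On a compact convex set $X$ with $x^*$ in its interior, $G$ is $L_G$-Lipschitz and $\nabla G$ is $L_X$-Lipschitz.

In [1], $X$ is the ball about $\tilde x$ of radius $2\min_iR_i$, where $R_i^2=-2\min g_i/\mu_i$. It qualifies because $x^*$ lies in the closed ball, and $\tilde x$ in the open ball, of radius $R_i$ about the minimizer of $g_i$.

Fix $(p,q)=(2,2)$ or $(1,\infty)$, and put
$$\bar c=\frac{f(\tilde x)-\inf f}{\gamma},\qquad c^*=\frac{f^*-\inf f}{\gamma}>0,\qquad Y=\{y\ge0:\|y\|_p\le\bar c\},\qquad L_{XY}=\bar cL_X .$$
For $y\in Y$, the function $\langle y,G\rangle$ is $\mu\|y\|_1$-strongly convex, and its gradient is $L_{XY}$-Lipschitz on $X$.

By (A1) and the KKT theorem [10, §28], there is $y^*\ge0$ with $\langle y^*,G(x^*)\rangle=0$ and $-\nabla G(x^*)y^*\in\partial f(x^*)$. Fix any such $y^*$ and let $\rho^*=\sum_i\mu_iy_i^*$. The $\rho^*$-strongly convex function $\mathcal L(\cdot,y^*)$ attains its minimum $f^*$ at $x^*$, and $x^*$ is feasible. Hence
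$$\mathcal L(x,y^*)-f^*\ge\tfrac{\rho^*}{2}\|x-x^*\|^2,\qquad \mathcal L(x^*,y)\le f^*\quad(y\ge0).\tag{1}$$
From $r\le\|\nabla G(x^*)y^*\|$, and from (1) at $x=\tilde x$, we get
$$\frac r{L_G}\le\frac r{\|\nabla G(x^*)\|}\le\|y^*\|_1\le\bar c-c^*.\tag{2}$$
Thus $y^*\in Y$. A strong convexity modulus cannot exceed a smoothness constant, so $\mu r/L_G\le\rho^*\le L_{XY}$.

To measure infeasibility of a point $x$, choose $w\ge0$ with $\|w\|_p\le1$ and $\langle w,G(x)\rangle=\|[G(x)]_+\|_q$. By (1) and (2),
$$v(x):=y^*+c^*w\in Y,\qquad \mathcal L(x,v(x))-f^*\ge c^*\|[G(x)]_+\|_q.\tag{3}$$

## 3. The iteration and one inequality

Start from $x_0\in X$ and $u_0=y_0\in\mathbb R^m$. Given steps $\sigma_k,\tau_k>0$ and nonempty closed convex sets $Y_k\subseteq Y$, set
$$\begin{aligned}
y_{k+1}&=\operatorname{proj}_{Y_k}\big(u_k+\sigma_kG(x_k)\big),\\
x_{k+1}&=\operatorname*{argmin}_{x\in X}\Big\{f(x)+\langle\nabla G(x_k)y_{k+1},x\rangle+\tfrac1{2\tau_k}\|x-x_k\|^2\Big\},\\
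u_{k+1}&=y_{k+1}+\sigma_k\big(G(x_{k+1})-G(x_k)\big).
\end{aligned}\tag{4}$$
With $x_{-1}=x_0$, the point being projected is $y_k+\sigma_kG(x_k)+\sigma_{k-1}(G(x_k)-G(x_{k-1}))$. So (4) is exactly the update in [1].

**Lemma.** If $1/\tau_k\ge L_{XY}+\sigma_kL_G^2$, then for all $x\in X$ and $y\in Y_k$,
$$\begin{aligned}2\big[\mathcal L(x_{k+1},y)-\mathcal L(x,y_{k+1})\big]\le{}&\Big(\frac1{\tau_k}-\mu\|y_{k+1}\|_1\Big)\|x-x_k\|^2-\frac1{\tau_k}\|x-x_{k+1}\|^2\\&+\frac1{\sigma_k}\big(\|y-u_k\|^2-\|y-u_{k+1}\|^2\big).\end{aligned}\tag{5}$$

*Proof.* Let $h=\langle y_{k+1},G\rangle$ and $\delta=\|x_{k+1}-x_k\|$. The function minimized by $x_{k+1}$ is $1/\tau_k$-strongly convex, so
$$f(x_{k+1})-f(x)+\langle\nabla h(x_k),x_{k+1}-x\rangle\le\tfrac1{2\tau_k}\big(\|x-x_k\|^2-\|x-x_{k+1}\|^2-\delta^2\big).$$
Smoothness and strong convexity of $h$ give
$$h(x_{k+1})-h(x)\le\langle\nabla h(x_k),x_{k+1}-x\rangle+\tfrac{L_{XY}}2\delta^2-\tfrac{\mu\|y_{k+1}\|_1}2\|x-x_k\|^2 .$$
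The projection residual $u_k+\sigma_kG(x_k)-y_{k+1}$ equals $\sigma_kG(x_{k+1})-(u_{k+1}-u_k)$. Its inner product with $y-y_{k+1}$ is nonpositive, so
$$\begin{aligned}\langle G(x_{k+1}),y-y_{k+1}\rangle&\le\tfrac1{\sigma_k}\langle u_{k+1}-u_k,\,y-y_{k+1}\rangle\\&=\tfrac1{2\sigma_k}\big(\|y-u_k\|^2-\|y-u_{k+1}\|^2+\|u_{k+1}-y_{k+1}\|^2-\|u_k-y_{k+1}\|^2\big).\end{aligned}$$
Drop the last square, use $\|u_{k+1}-y_{k+1}\|\le\sigma_kL_G\delta$, and add the three inequalities. The coefficient of $\delta^2$ is nonpositive by hypothesis. ∎

## 4. The $O(1/\sqrt\varepsilon)$ theorem

Choose $\sigma_0,\tau_0$ with $1/\tau_0\ge L_{XY}+\sigma_0L_G^2$. Given numbers $\lambda_k\ge0$, use the step rule
$$t_0=1,\qquad t_{k+1}^2=t_k^2+\tau_0\lambda_{k+1}t_k,\qquad\sigma_k=\sigma_0t_k,\qquad\tau_k=\tau_0/t_k.\tag{6}$$
Since $t_k\ge1$, the hypothesis of the Lemma holds for every $k$. For $0\le a\le t$ we have $t^2+at\ge(t+a/3)^2$. As $\tau_0\rho^*\le1$, it follows that
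$$t_k\ge1+\tfrac{\tau_0}3(\lambda_1+\dots+\lambda_k)\qquad\text{if all }\lambda_j\le\rho^*.\tag{7}$$

Let $T_K=\sum_{k<K}t_k$, $\ (\bar x_K,\bar y_K)=T_K^{-1}\sum_{k<K}t_k(x_{k+1},y_{k+1})$, and $d_k=\|x_k-x^*\|$. Take $D_Y\ge\max_{y\in Y}\|y-y_0\|$ and put
$$\Delta(y)=\frac{d_0^2}{2\tau_0}+\frac{\|y-y_0\|^2}{2\sigma_0},\qquad B=\frac{d_0^2}{2\tau_0}+\frac{D_Y^2}{2\sigma_0}.$$

**Theorem A.** Run (4) and (6) with $Y_k=Y$ and $\lambda_k=\rho_k/2$, where the $\rho_k\in[0,\rho^*]$ are arbitrary. For every $K\ge1$,
$$f(\bar x_K)-f^*\le\frac{2B}{T_K},\qquad\|[G(\bar x_K)]_+\|_q\le\frac{2B}{c^*T_K},\qquad d_K^2\le\frac{2\tau_0\Delta(y^*)}{t_K^2}.$$
In particular, the known constant $\rho_k\equiv\rho=\mu r/L_G$ gives
$$\max\big\{f(\bar x_K)-f^*,\ c^*\|[G(\bar x_K)]_+\|_q\big\}\le\frac{24B}{\tau_0\rho K^2},\qquad d_K^2\le\frac{72\,\Delta(y^*)}{\tau_0\rho^2K^2}.$$

*Proof.* Fix $v\in Y$, and let $y=(v+y^*)/2$ and $V_k=t_k^2d_k^2/\tau_0+\|y-u_k\|^2/\sigma_0$. Since $\mathcal L$ is affine in its second argument, (1) gives
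$$2\big[\mathcal L(x_{k+1},y)-\mathcal L(x^*,y_{k+1})\big]\ge\mathcal L(x_{k+1},v)-f^*+\lambda_{k+1}d_{k+1}^2 .$$
Insert this in (5) with $x=x^*$, discard the term containing $\mu$, and multiply by $t_k$. By (6), the result is
$$t_k\big[\mathcal L(x_{k+1},v)-f^*\big]\le V_k-V_{k+1}.$$
Summing and applying Jensen's inequality gives
$$T_K\big[\mathcal L(\bar x_K,v)-f^*\big]+t_K^2d_K^2/\tau_0\le V_0=2\Delta(y)\le2B .$$
The three bounds follow by taking $v=0$, $v=v(\bar x_K)$ and $v=y^*$, using (3) and (1). For constant $\rho$, (7) gives $t_k\ge1+\tau_0\rho k/6$, and hence $T_K\ge\tau_0\rho K^2/12$. ∎

This proves both complexities announced in [1]. They are $O((\|x_0-x^*\|+D_Y)/\sqrt\varepsilon)$ for objective gap and violation, and $O((\|x_0-x^*\|+\|y_0-y^*\|)/\sqrt\varepsilon)$ for $d_K^2\le\varepsilon$.

Halving $\rho_k$ costs only an absolute constant. The weights $t'_k$ of [1] are given by (6) with $\lambda_k=\rho_k$. The sequence $t'_k/2$ obeys our recursion from a smaller initial value, so $t_k\ge t'_k/2$.

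## 5. APDPro itself

Let $D_X=\operatorname{diam}X$ and $\Delta_{XY}=D_X^2/(2\tau_0)+D_Y^2/(2\sigma_0)$. Allow general weights $t_k>0$ with $t_0=1$. APDPro is iteration (4) with an input $\rho_0\ge0$ and
$$Y_k=\{y\in Y:\mu\|y\|_1\ge\rho_k\},\qquad\rho_{k+1}=\max\{\rho_k,\ \mu s_k,\ \mu\bar s_k\}.$$
Here $s_k$ and $\bar s_k$ are the respective positive solutions $s$ of
$$s\big(\|\nabla G(x_k)\|+L_X\sqrt{2\beta_k}\big)=r,\qquad s\|\nabla G(\bar x_k)\|+L_X\sqrt{2\bar\beta_ks/\mu}=r,\tag{8}$$
where $\beta_k=\tau_{k-1}\Delta_{XY}/t_{k-1}$ and $\bar\beta_k=\Delta_{XY}/T_k$. At $k=0$, read $\beta_0=\tau_0\Delta_{XY}$ and $\bar s_0=0$. The two formulas in the IMPROVE routine of [1] are these roots written out.

**Theorem B** ([1, Theorem 1]). Suppose that $\rho_0\le\mu\|y^*\|_1$ and, for all $k$,
$$t_{k+1}\Big(\frac1{\tau_{k+1}}-\rho_{k+1}\Big)\le\frac{t_k}{\tau_k},\qquad\frac{t_{k+1}}{\sigma_{k+1}}\le\frac{t_k}{\sigma_k},\qquad L_{XY}+\sigma_kL_G^2\le\frac1{\tau_k}.\tag{9}$$
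Let $s_*=\max\{\rho_0/\mu,\ r/\|\nabla G(x^*)\|\}$ and $Y'=\{y\in Y:\|y\|_1\ge s_*\}$. Then $y^*\in Y'\subseteq Y_k$ for all $k$. Moreover, for all $y\in Y'$ and $K\ge1$,
$$\frac{t_{K-1}}{2\tau_{K-1}}d_K^2+T_K\big[\mathcal L(\bar x_K,y)-\mathcal L(x^*,\bar y_K)\big]\le\Delta(y).\tag{10}$$

*Proof.* By (2), $y^*\in Y'$. Suppose that $\rho_k\le\mu s_*$ for all $k\le K$, as is true for $K=0$. Then $Y'\subseteq Y_k$ for these $k$.

If $K\ge1$, take $x=x^*$ in (5), use $\mu\|y_{k+1}\|_1\ge\rho_k$, multiply by $t_k/2$, and sum over $k<K$. By (9), every intermediate square has a nonpositive coefficient, so Jensen's inequality gives (10). Taking $y=y^*$ in (10) and using (1) yields
$$d_K^2\le2\beta_K,\qquad\mu s_*\|\bar x_K-x^*\|^2\le2\bar\beta_K .$$
For $K=0$ only the first bound is needed, and it is immediate.

For every $x\in X$ we have $r\le s_*\|\nabla G(x^*)\|\le s_*(\|\nabla G(x)\|+L_X\|x-x^*\|)$. So at $k=K$ and $s=s_*$, both left sides in (8) are at least $r$. They increase with $s$, so $s_K,\bar s_K\le s_*$. Hence $\rho_{K+1}\le\mu s_*$. ∎

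**Corollary** ([1, Corollary 1], corrected). Let $\rho_0\le\mu\|y^*\|_1$, and run APDPro with the step rule of [1], which is (6) with $\lambda_k=\rho_k$. Put $\theta=s_*/\|y^*\|_1\le1$. Then
$$d_K^2\le\frac{2\tau_0\Delta(y^*)}{t_{K-1}^2},\qquad\|[G(\bar x_K)]_+\|_q\le\frac B{c^*T_K},\qquad(1-\theta)\big(f(\bar x_K)-f^*\big)\le\frac B{T_K}.$$
The factor $1-\theta$ can be omitted if $\bar x_K$ is not strictly feasible. Also $\rho_1>0$, $\ t_k\ge1+\tau_0\rho_1k/3$, and $T_K\ge\tau_0\rho_1K^2/6$.

*Proof.* The first condition in (9) holds because
$$t_{k+1}^2/\tau_0-\rho_{k+1}t_{k+1}=t_k^2/\tau_0-\rho_{k+1}(t_{k+1}-t_k).$$
The other two are immediate from (6). In (10), take $y=y^*$, $y=v(\bar x_K)$ and $y=\theta y^*$. For the last choice, (1) gives $\mathcal L(x,\theta y^*)-f^*\ge(1-\theta)(f(x)-f^*)$. If some $g_i(\bar x_K)\ge0$, take instead $\bar c$ times the $i$-th unit vector. Finally, $0<\mu s_0\le\rho_1\le\rho_k\le\rho^*$ for $k\ge1$, so (7) applies. ∎

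One can always ensure $\theta\le1/2$ by taking $\rho_0=0$ and supplying $r/2$ in place of $r$.

**The constants in the notation of [1].** That paper defines
$$\hat\rho_1=3\sqrt{\rho_1/\tau_0},\qquad(k+1)^2\hat\rho_{k+1}^2=k^2\hat\rho_k^2+3k\rho_{k+1}\hat\rho_k,\qquad\tilde\rho_K=\frac{2\sum_{k\le K}k\hat\rho_k}{K(K+1)}.$$
The numbers $b_k=\tau_0k\hat\rho_k/3$ satisfy the same recursion as $t_k$, and $t_1^2=1+b_1^2$. Hence $t_k^2\ge1+b_k^2$ for all $k\ge1$, and
$$t_K^2\ge1+\tfrac19\tau_0^2\hat\rho_K^2K^2,\qquad T_{K+1}\ge1+\tfrac16\tau_0\tilde\rho_KK(K+1).\tag{11}$$

## 6. Why the corrections are needed

### The printed objective bound is false

Corollary 1 of [1] asserts
$$f(\bar x_K)-f^*\le\frac{6B}{6+\tau_0\tilde\rho_KK(K+1)}.$$
Its proof tests with a multiple of $[G(\bar x_K)]_+/\|[G(\bar x_K)]_+\|$, which is undefined when $\bar x_K$ is feasible. The usual substitute, $y=0$, has been removed by the cut.

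**Example.** Let $f(x)=|x|$, $g(x)=\frac12((x-2)^2-1)$ and $\tilde x=2$. Then $X=[0,4]$, $\ \bar c=L_{XY}=4$, $\ L_G=2$, and $x^*=y^*=\mu=L_X=1$. Take $r=\rho_0=y_0=\sigma_0=1$, $\ x_0=2$ and $\tau_0=1/8$. All hypotheses of [1] hold, but APDPro has
$$f(\bar x_K)-f^*=\Theta(\log K/K^2).$$

*Proof.* Here $s_*=1$, so $\rho_k\equiv1$ and $Y_k=[1,4]$ by Theorem B. Write $x_k=1+e_k$, so that $g(x_k)=-e_k(2-e_k)/2$. We have $e_0=1$ and $y_1=1$.

Suppose $y_{k+1}=1$ and $0<e_k\le1$. Then $e_{k+1}=(1-\tau_k)e_k$, so $g(x_{k+1})\le\frac78g(x_k)<0$. Therefore
$$u_{k+1}+\sigma_{k+1}g(x_{k+1})\le1+\sigma_k\big(2g(x_{k+1})-g(x_k)\big)<1,$$
and $y_{k+2}=1$. Thus $e_{k+1}=(1-\tau_k)e_k$ for all $k$.

Since $t_{k+1}^2=(1+\tau_k)t_k^2$, we get $t_k^2e_k=\prod_{j<k}(1-\tau_j^2)$. Also $\tau_0/3\le t_{k+1}-t_k\le\tau_0/2$, so $t_k=\Theta(k)$ and the product has a positive limit. Hence $e_k=\Theta(k^{-2})$, and
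$$f(\bar x_K)-f^*=T_K^{-1}\sum_{k<K}t_ke_{k+1}=\Theta(\log K/K^2).\qquad∎$$

The recursion for $\hat\rho_k$ gives $\hat\rho_k\ge1$ here, so the printed bound is $O(K^{-2})$ and fails for large $K$.

The case $\theta=1$ must therefore be excepted for APDPro. I do not settle its objective rate in the borderline subcase where $\rho_0<\mu\|y^*\|_1$ but $r=\|\nabla G(x^*)\|\,\|y^*\|_1$ exactly. Theorem A has no such exception.

### Smaller corrections

1. **Conventions.** As in the proofs of [1], $t_0=1$ and $y^*$ ranges over KKT multipliers. The average $\bar y_K$ uses $y_1,\dots,y_K$, as the Jensen step there requires.

2. **The initial cut.** The printed hypothesis is $\rho_0\le\sum_i\mu_iy_i^*$. Our hypothesis $\rho_0\le\mu\|y^*\|_1$ is necessary, since it is equivalent to the printed conclusion $y^*\in Y_0$.

3. **The radius $\beta_k$.** The printed value $\sigma_0\tau_{k-1}\Delta_{XY}/\sigma_{k-1}$ equals ours under (6). For general weights it is unsafe. In the Example, (9) permits $\sigma_1=1$, $\tau_1=\eta$ and $t_1=8\eta$ for small $\eta$. As $\eta\to0$, we get $x_2\to15/8$, and the printed radius gives $s_2\to8>\bar c$. So $Y_3$ is empty.

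4. **An index.** In [1], the second bound of (11) is stated for $T_K$, which fails at $K=1$. Since $T_{K+1}\le3T_K$, the shift affects only an absolute constant.

5. **The last-iterate constant.** The printed bound implies $d_K^2\le\frac23\tau_0\Delta(y^*)$. In the Example this says $d_1^2\le1/3$, whereas $d_1=7/8$. The Corollary and (11) give a valid form.

6. **The norm.** The paper pairs the $\ell_1$ ball with Euclidean violation, but its test point is only guaranteed to lie in the $\ell_2$ ball. We proved both consistent pairings. The mixed one fails, as follows. Repeat the Example's constraint $m$ times, with $m$ even, $x_0=0$, $y_0=0$ and $\tau_0=1/(8m)$. With the $\ell_1$ ball, each step raises $x$ by at most $1/m$. At $K=m/2$ the Euclidean violation is thus at least $5\sqrt m/8$, while the printed bound stays bounded as $m\to\infty$.

## 7. The constant $r$ is not needed

This section is an extension and is not used above. It uses the term of (5) that Theorem A discarded.

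**Theorem C.** Assume only (A1), (A2) and (A4). Fix $A_0>0$. Run (4) with $Y_k=Y$, averaging weights $t_k=\sigma_k$, and positive steps defined by
$$L_{XY}\sigma_k+L_G^2\sigma_k^2=A_k,\qquad A_{k+1}=A_k+\mu\sigma_k\|y_{k+1}\|_1,\qquad\tau_k=\sigma_k/A_{k+1}.$$
Then $f(\bar x_K)-f^*$, $\ \|[G(\bar x_K)]_+\|_q$ and $d_K^2$ are all at most $O(1/K^2)$.

*Proof.* The rule is explicit, because $y_{k+1}$ does not depend on $\tau_k$. The Lemma applies because $A_{k+1}\ge A_k$. Multiply (5) by $\sigma_k$ and sum. For all $x\in X$ and $y\in Y$,
$$2T_K\big[\mathcal L(\bar x_K,y)-\mathcal L(x,\bar y_K)\big]+A_K\|x-x_K\|^2\le A_0D_X^2+D_Y^2=:2C .$$
Taking $x=x^*$ and $y=0,\ v(\bar x_K),\ y^*$ bounds the three errors by $C/T_K$, $\ C/(c^*T_K)$ and $2C/A_K$.

By (A2), convexity and $x^*\in\operatorname{int}X$, some $z\in X$ has $f(z)<f^*$. Let $M=\max_ig_i(z)>0$. Take $x=z$ and $y=y^*$, and use $\mu T_K\|\bar y_K\|_1=A_K-A_0$. This gives
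$$T_K\big(f^*-f(z)\big)\le C+MT_K\|\bar y_K\|_1\le(C/A_0+M/\mu)A_K .$$
Since $\sigma_K\ge\sigma_0$, we also have $A_K\le(L_{XY}/\sigma_0+L_G^2)\sigma_K^2$. So there is $c\in(0,\sqrt{\sigma_0}\,]$ such that $T_{K+1}-T_K=\sigma_K\ge c\sqrt{T_K}$ for all $K\ge1$. As in (7), $\sqrt{T_{K+1}}\ge\sqrt{T_K}+c/3$. Hence $T_K$ and $A_K$ are both $\Omega(K^2)$. ∎

The constant here depends on $f^*-f(z)$ and $M$, so Theorem C complements the explicit bounds of Theorem A.
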